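\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The number of vertices needed in the spectral extremal theorems for graphs and uniform hypergraphs\\ with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and O proved that, for fixed $k\ge3$ and $t\ge k+1$ and all sufficiently large $n$, the $k$-clique hypergraph of $K_{t-2}\vee\overline{K_{n-t+2}}$ has the largest spectral radius among the $n$-vertex $k$-uniform hypergraphs whose shadow has no $K_t$ minor. The case $k=2$ is a theorem of Tait. We show that, for every fixed $k\ge2$ and $t\to\infty$, the order from which this holds is
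\[
(1+o(1))\,\frac{t}{k-1}\Bigl(\frac{k\log t}{2(k-1)\log\log t}\Bigr)^{k}.
\]
For graphs this is $(1+o(1))\,t(\log t/\log\log t)^2$. We also treat an arbitrary family of excluded minors, each with at most $m$ vertices, whose least vertex cover number is $s\ge k$: every extremal hypergraph is the clique hypergraph of a graph with $s-1$ dominating vertices once $n\ge(2^sm)^{C_k}$. It follows that the classification of Liu and O for $K_{s,t}$ with $3\le k\le s\le t$ holds for $n\ge(2^st)^{C_k}$. In contrast with complete minors, the exponential dependence on $s$ is necessary.
\end{abstract}

\noindent\textbf{Keywords:} spectral radius, uniform hypergraph, clique tensor, graph minor, threshold\\
\textbf{AMS subject classification 2020:} 05C65, 05C50, 05C83

\section{Introduction}\label{sec:intro}

Write $B_{n,a}=K_a\vee\overline{K_{n-a}}$, where $\vee$ is the join. The graph $B_{n,t-2}$ has no $K_t$ minor, but for large $t$ it is far from having the most edges: by results of Kostochka~\cite{K} and Thomason~\cite{Th84,Th01}, the largest average degree of a $K_t$-minor-free graph has order $t\sqrt{\log t}$. Nevertheless, Tait~\cite{T} proved that $B_{n,t-2}$ has the largest spectral radius when $n$ is large enough in terms of $t$. The corresponding problem for $K_{s,t}$ was solved by Tait when $t\mid n-s+1$ and by Zhai and Lin~\cite{ZL} in general. Zhai, Fang and Lin~\cite{ZFL} then found a dominating clique in the extremal graphs for a general family of excluded minors. All these theorems assume that $n$ is sufficiently large. For $K_{2,t}$, the earlier bound of Nikiforov~\cite{N} has the explicit range $n>400t^6$.

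The spectral radius of the adjacency tensor~\cite{CD} of a $k$-uniform hypergraph $\HH$ is
\begin{equation}\label{eq:var}
\rho(\HH)=\max\Bigl\{k\sum_{Q\in E(\HH)}\prod_{v\in Q}x_v:\ x\ge0,\ \sum_vx_v^k=1\Bigr\}.
\end{equation}
The \emph{shadow} of $\HH$ joins two vertices when some hyperedge contains both. For a graph $G$, let $\CC_k(G)$ be the hypergraph of its $k$-cliques and put $\rho_k(G)=\rho(\CC_k(G))$; thus $\rho_2$ is the usual spectral radius. Given a family $\MM$ of graphs, an \emph{extremal hypergraph} maximizes $\rho$ among the $n$-vertex $k$-uniform hypergraphs whose shadow has no minor in $\MM$. An \emph{extremal graph} maximizes $\rho_k$ among the $n$-vertex graphs with no minor in $\MM$.

Liu and O~\cite{LO} determined the extremal hypergraphs for $K_t$ and for $K_{s,t}$, for every $k\ge3$ and all sufficiently large $n$. For $K_t$ the answer is $\CC_k(B_{n,t-2})$. Their proofs keep the excluded minor fixed and give no estimate of how large $n$ must be. Our main theorem determines this order asymptotically, for their theorem on complete minors and for that of Tait. Logarithms are natural.

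\begin{thm}\label{thm:Kt}
Fix $k\ge2$ and $\eps_0>0$, and put
\[
N_{k,t}=\frac{t}{k-1}\Bigl(\frac{k\log t}{2(k-1)\log\log t}\Bigr)^{k}.
\]
For all sufficiently large $t$ the following hold for $\MM=\{K_t\}$.
\begin{itemize}
\item[(a)] If $n\ge(1+\eps_0)N_{k,t}$, then $B_{n,t-2}$ is the unique extremal graph and $\CC_k(B_{n,t-2})$ is the unique extremal hypergraph.
\item[(b)] If $2t\le n\le(1-\eps_0)N_{k,t}$, then neither of them is extremal.
\end{itemize}
\end{thm}

The same spectral argument applies to arbitrary excluded minors.

\begin{thm}\label{thm:general}
For every $k\ge2$ there is a constant $C$ with the following property. Let $\MM$ be a nonempty family of graphs with at most $m$ vertices each, and let $s$ be the least vertex cover number of a member of $\MM$. If $s\ge k$ and $n\ge(2^sm)^C$, then every extremal graph has the form $K_{s-1}\vee H$, and the extremal hypergraphs are the $k$-clique hypergraphs of the extremal graphs.
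\end{thm}

For $k=2$ and sufficiently large $n$ this is due to Zhai, Fang and Lin~\cite{ZFL}. For $k\ge3$ and sufficiently large $n$, the cases of $K_t$ and $K_{s,t}$ are in~\cite{LO}.

To state the result for $K_{s,t}$ we recall the graph found in~\cite{ZL,LO}. Write $n-s+1=bt+p$ with $0\le p<t$, and let $q=\lfloor\frac{t+1}{s+1}\rfloor$. Let $F_{s,t}$ be the complement of the star forest $(q-1)K_{1,s}\cup K_{1,t-(q-1)(s+1)}$. When $q=2$, subdividing the edge of $F_{s,t}$ between the two star centers gives a graph $D_{s,t}$. With $P$ the Petersen graph, put
\[
H^{*}=\begin{cases}
(b-1)K_8\cup\overline P, & q=1,\ t=8,\ p=2,\\
(b-1)K_t\cup D_{s,t}, & q=2,\ p=2,\\
(b-p)K_t\cup pF_{s,t}, & 1\le p\le2q-2,\ (q,p)\ne(2,2),\\
bK_t\cup K_p, & \text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:Kst}
For every $k\ge2$ there is a constant $C$ such that the following hold for $\MM=\{K_{s,t}\}$ with $k\le s\le t$.
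\begin{itemize}
\item[(a)] If $k\ge3$ and $n\ge(2^st)^C$, then $\CC_k(K_{s-1}\vee H^*)$ is the unique extremal hypergraph.
\item[(b)] If $s\ge C$ and $t^{2k+1}\le n\le2^{s/40}$, then no graph of the form $K_{s-1}\vee H$ is extremal.
\end{itemize}
\end{thm}

So the theorems of~\cite{T,ZL,LO} need an almost linear number of vertices for $K_t$, and an exponential number for $K_{s,s}$. Part (a) uses the analysis of components in~\cite{LO}, in the form of Lemma~\ref{lem:lex}. The other results do not depend on that analysis.

The threshold $N_{k,t}$ comes from an exchange. If some edges at the dominating vertices of $B_{n,t-2}$ are given up, then edges can be inserted in the independent set without creating a $K_t$ minor. We show that the best possible rate is $(\frac12+o(1))\log t/\log\log t$ new edges for each lost edge. The upper bound is Theorem~\ref{thm:exchange}, and it is attained by two cliques joined by an almost complete random bipartite graph.

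Section~\ref{sec:tools} contains notation and known facts, Section~\ref{sec:edges} proves the exchange inequality, and Section~\ref{sec:stab} gives a stability argument in which the excluded minor may grow with $n$. The three theorems are proved in Sections~\ref{sec:Kt}, \ref{sec:general} and~\ref{sec:Kst}.

\section{Definitions and tools}\label{sec:tools}

Throughout, $k\ge2$ is fixed and $\kappa=1-1/k$. We write $\deg_X(v)$ for the number of neighbors of $v$ in $X$, and $e(X)$ and $e(X,Y)$ for the numbers of edges inside $X$ and between disjoint sets $X$ and $Y$. For a function $f$ on the vertices, $f(X)=\sum_{v\in X}f(v)$. Also $z_+=\max\{z,0\}$. An \emph{$M$-model} consists of disjoint connected \emph{branch sets}, one for each vertex of $M$, with an edge between two of them whenever the corresponding vertices are adjacent.

Given a vector $y\ge0$, the \emph{weight} of a clique is the product of its coordinates, and the \emph{mass} of a set $X$ is $\sum_{v\in X}y_v^k$. Let $P_G(y)$ be the total weight of the $k$-cliques of $G$. For a number $\lambda>0$, specified in each application, put
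\[
\Phi_G(y)=P_G(y)-\frac\lambda k\sum_vy_v^k .
\]
By~\eqref{eq:var}, $\rho_k(G)\le\lambda$ if and only if $\Phi_G(y)\le0$ for all $y\ge0$. A \emph{Perron vector} is a positive multiple of a maximizer in~\eqref{eq:var}. If $x$ is one and $\lambda=\rho_k(G)$, then $\Phi_G(x)=0$, and the eigenequation says that the $k$-cliques through $v$ have total weight $\lambda x_v^k$. Summing it over a set gives the following.

\begin{lem}\label{lem:zero}
If $\lambda=\rho_k(G)$, then setting the coordinates of a Perron vector to zero on a set of mass $\mu$ lowers $\Phi_G$ by at most $\kappa\lambda\mu$.
\end{lem}

A connected hypergraph has a unique Perron vector up to scaling, and this vector is positive~\cite{CD,FGH}. Hence each of its proper spanning subhypergraphs has smaller spectral radius. Every hypergraph is contained in the clique hypergraph of its shadow, and $\CC_k(G)$ is connected when $G$ has at least $k-1$ dominating vertices and $n\ge k$. This gives the next lemma; compare~\cite[Lemma~2.1]{LO}.

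\begin{lem}\label{lem:reduce}
The maxima in the graph problem and in the hypergraph problem are equal. If $n\ge k$ and every extremal graph has at least $k-1$ dominating vertices, then the extremal hypergraphs are the $k$-clique hypergraphs of the extremal graphs.
\end{lem}

From now on we therefore work with graphs. We use two known theorems.

\begin{lem}[\cite{K,Th84}]\label{lem:KT}
There is an integer $d=O(t\sqrt{\log t})$ such that every $K_t$-minor-free graph is $d$-degenerate.
\end{lem}

\begin{lem}[\cite{BFKM}; see also~\cite{B+}]\label{lem:partition}
For every $c>0$ there is $c'>0$ such that the vertex set of every graph with $\nu$ vertices and minimum degree at least $c\nu$ can be partitioned into sets inducing $c'\nu$-connected subgraphs. In particular, there are at most $1/c'$ parts.
\end{lem}

A connected graph with $\nu$ vertices and minimum degree $\delta$ has diameter at most $3\nu/\delta$. This implies our last tool.

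\begin{lem}\label{lem:short}
In a $c\nu$-connected graph with at most $\nu$ vertices, any two vertices are joined by a path of length at most $6/c$ that avoids any prescribed set of at most $c\nu/2$ other vertices.
\end{lem}

\section{Weighted edge inequalities}\label{sec:edges}

In this section $G$ has no $K_t$ minor, $d$ is as in Lemma~\ref{lem:KT}, and
\[
a=t-2,\qquad \Lambda=\log t,\qquad D=\Lambda/\log\Lambda .
\]
The first lemma adapts the proof of the asymmetric density theorem of Norin and Postle~\cite{NP} to the presence of a fixed clique.

\begin{lem}\label{lem:bip}
Let $A$ be a clique with $0\le|A|\le a$, and put $f(v)=a-\deg_A(v)$. Let $\gamma\ge1$, $\ell=\min\{t,1+d/\gamma\}$ and $\Theta=d+2\ell\Lambda$. Then all disjoint $X,S\subseteq V(G)\setminus A$ satisfy
\[
e(X,S)\le\gamma f(S)+\Theta|X| .
\]
\end{lem}

\begin{proof}
Take a counterexample $(G,A,X,S)$ with $|X|+|S|$ minimum. Then $\deg_S(y)>\Theta$ for $y\in X$, and $\deg_X(v)>\gamma f(v)$ for $v\in S$. By degeneracy some $v\in S$ has $\deg_X(v)\le d$. Choose a set $Y$ of $f(v)+1$ neighbors of $v$ in $X$. Then $|Y|\le\ell$, and $Y'=Y\cup(N(v)\cap A)$ has $t-1$ vertices.

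Let $y\in Y$ and $z\in Y'\setminus\{y\}$ have $c$ common neighbors in $S\setminus\{v\}$. Contract the path $yvz$ into $z$, removing $y$ from $X$ and $v$ from $S$. If $z\in X$, the left side of the inequality drops by $\deg_X(v)+c$ and the right side by at least $\Theta$. If $z\in A$, the left side drops by one more for each vertex of $S$ adjacent to $y$ and not to $z$, but $f$ drops by one at each such vertex. In both cases minimality gives $c>\Theta-d=2\ell\Lambda$.

Now let each vertex of $S\setminus\{v\}$ choose a uniformly random vertex of $Y$, and contract it into that vertex if the two are adjacent. A pair $y,z$ as above remains nonadjacent with probability at most $e^{-c/\ell}\le t^{-2}$. So $Y'$ can be made a clique, which together with $v$ gives a $K_t$ minor.
\end{proof}

\subsection*{The exchange inequality}

Fix $0<\eps\le1/16$. Let $A$ be a clique with $|A|\le a$, let $U\subseteq V(G)\setminus A$ be a set of vertices adjacent to all of $A$, and let $H=G-A-U$. For $v\in V(H)$ put
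\[
\phi(v)=\bigl(a-\deg_{A\cup U}(v)\bigr)_++\eps\bigl(a-\deg_A(v)\bigr).
\]
We first bound the order of a dense, highly connected part of $H$. Random branch sets are used as in~\cite{Th01,NP}; here they need three different sizes.

\begin{lem}\label{lem:dense}
Fix $c>0$, and let $t$ be large in terms of $\eps$ and $c$. Let $J$ be a $c\nu$-connected subgraph of $H$ with $\nu\ge cD$ vertices, and let $X\subseteq V(J)$ with $|X|\ge c\nu$. Then
\[
|X|^2\le(1+5\eps)D\,\phi(X).
\]
\end{lem}

\begin{proof}
Put $m=|X|/((1+5\eps)D)$, so that $m\ge c^2/2$ and $\nu\asymp mD$. Suppose that $\phi$ has average less than $m$ on $X$. We construct a $K_t$-model.

\emph{Step 1: the vertices taken from $A\cup U$.} For $h\in A$ let $p_h$ be the proportion of $X$ not adjacent to $h$. Averaging $a-\deg_A(v)$ over $X$ gives
\[
a-|A|+\sum_{h\in A}p_h<m/\eps .
\]
Put $K=\Lambda^{1-\eps}$ and $A_0=\{h\in A:p_h\le1/K\}$. Then $a-|A_0|\le Km/\eps=o(\nu)$.

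Start with $Y=A_0$. While $|Y|<a$ and some vertex of $A\setminus Y$ has an unreserved neighbor in $X$, add that vertex to $Y$ and reserve one such neighbor for it. Then do the same with the vertices of $U$. Only $o(\nu)$ vertices are reserved. If the first phase ends with $|Y|<a$, then $\deg_A(v)\le|Y|$ for every unreserved $v\in X$, so $a-|Y|=O(m)$ at that time. Hence $|Y\cap U|=O(m)$ at the end. The same reasoning for the second phase, with $\deg_{A\cup U}$, shows that finally
\[
r:=t-|Y|\le(1+o(1))m+2=O(m).
\]

\emph{Step 2: connected sets.} Put $\ell_1=\lceil\Lambda^{1-\eps/3}\rceil$ and $\ell_2=\lceil\Lambda^{\eps/2}\rceil$. We choose disjoint sets of unreserved vertices of $J$, one at a time. First come $r+|Y\cap U|\le t$ \emph{large} sets, of size at most $\ell_1$. One is assigned to each vertex of $Y\cap U$, and the other $r$ are called \emph{free}. Then each vertex of $(Y\cap A)\setminus A_0$ is assigned a \emph{small} set, of size at most $\ell_2$. The total size is $O(m\ell_1+mK\ell_2)=o(\nu)$.

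We require that each set has an edge to every earlier large set, and that each large set contains a neighbor of all but at most $2e^{-c\ell_1/2}\nu$ vertices of $J$. To choose the next set, sample $\ell_1$ or $\ell_2$ unused vertices independently and uniformly. Every vertex has at least $c\nu/2$ unused neighbors, so a large set meets the second requirement with probability at least $1/2$, by Markov's inequality. The first requirement fails with probability at most $t(4e^{-c\ell_1/2})^{\ell_2}=o(1)$. So the sets exist.

Add to each assigned set the neighbor reserved for its vertex. By Lemma~\ref{lem:short} we can enlarge all the sets to disjoint connected sets, multiplying their total size by a constant. Then add each vertex of $Y\setminus A_0$ to its set. Together with the singletons of $A_0$ we have $t$ disjoint connected sets. Every vertex of $A$ is adjacent to the rest of $A\cup U$, so the only adjacencies that may be missing are between a free set and a vertex of $A_0$.

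\emph{Step 3: dominating $A_0$.} Put $\ell=\lfloor(1-\eps)|X|/r\rfloor$. To each free set in turn, add $\ell$ vertices sampled independently and uniformly from the unused vertices of $X$ that have a neighbor in it. There are always at least $\eps|X|/2$ candidates. The expected number of vertices of $A_0$ with no neighbor in the sample is therefore at most
\[
\sum_{h\in A_0}\Bigl(\frac{2p_h}{\eps}\Bigr)^{\ell}
\le\frac2\eps\min\Bigl\{t,\frac m\eps\Bigr\}\Bigl(\frac2{\eps K}\Bigr)^{\ell-1}
=O\bigl(\min\{t,m\}\bigr)\,t^{-(1-\eps-o(1))\ell/D}.
\]
If $m\ge\Lambda$, then $\ell/D\ge(1-\eps)(1+5\eps)-o(1)$, and $(1-\eps)^2(1+5\eps)>1$. If $m<\Lambda$, then $\ell/D$ is bounded below by a positive constant. In both cases the expectation is $o(1)$. So the samples can be chosen to complete a $K_t$-model, a contradiction.
\end{proof}

\begin{thm}\label{thm:exchange}
If $t$ is large in terms of $\eps$, then $e(H)\le(\frac12+10\eps)D\,\phi(V(H))$.
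\end{thm}

\begin{proof}
Give $v\in V(H)$ the weight $w(v)=(1+5\eps)D\phi(v)$, and write $w(J)$ for $w(V(J))$. It suffices to prove $e(H)\le(\frac12+5\eps)w(H)$. When an edge is contracted, the new vertex receives the smaller of the two weights. Contracting the same edge in $G$ gives a vertex whose value of $\phi$ is at most each of the two old values. Hence Lemma~\ref{lem:dense} applies to every minor $J$ of $H$ and gives
\begin{equation}\label{eq:dense}
|X|^2\le w(X)
\end{equation}
under its hypotheses on $J$ and $X$. We use this for finitely many values of $c$, depending only on $\eps$. Positive weights are at least $\eps D$, which is large. Two vertices of weight zero are never adjacent, since they would form a $K_t$ with $A$.

For $\gamma\ge1/2$, call a minor $J$ of $H$ \emph{$\gamma$-minimal} if it is minor-minimal subject to $e(J)>\gamma w(J)$. Such a graph has no isolated vertex and satisfies $e(J)\le\gamma w(J)+1$. Contracting an edge $vz$ shows that it lies in more than $\gamma\max\{w(v),w(z)\}-1$ triangles. Thus, if $w(v)>0$, then
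\begin{equation}\label{eq:nbhd}
\delta(J[N(v)])\ge\gamma w(v)/2\qquad\text{and}\qquad\gamma w(z)<\deg(v)\ \text{ for all }z\in N(v).
\end{equation}

\emph{Step 1: a constant factor.} A $\gamma$-minimal graph has a vertex $v$ with $1\le\deg(v)\le3\gamma w(v)$. By~\eqref{eq:nbhd} and Lemma~\ref{lem:partition}, its neighborhood contains a $c_0\gamma w(v)$-connected subgraph, where $c_0>0$ is absolute, and all weights there are at most $3w(v)$. So~\eqref{eq:dense} gives $c_0\gamma\le3$. Taking $\gamma=C_0:=4/c_0$, we conclude that $e(J)\le C_0w(J)$ for every minor $J$ of $H$.

\emph{Step 2: comparable weights.} Suppose that the theorem fails, and let $J$ be $\gamma$-minimal with $\gamma=\frac12+5\eps$. Then $e(J)\le w(J)$. Put $L=2C_0/\eps$. The vertices with $\deg(v)>Lw(v)$ have total weight at most $2w(J)/L$, so by Step~1 they span at most $\eps w(J)$ edges.

Let $v$ be any other vertex. By~\eqref{eq:nbhd} its neighbors have weight at most $2Lw(v)$. By Lemma~\ref{lem:partition}, $N(v)$ splits into at most $p_1$ parts that are $c_1w(v)$-connected, where $p_1$ and $c_1$ depend only on $\eps$. Put $\delta=\min\{\eps/p_1,1/(2L)\}$. By~\eqref{eq:dense}, each part has fewer than $\delta w(v)$ vertices of weight less than $\delta w(v)$. So $v$ has at most $\eps w(v)$ such neighbors.

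Hence all but at most $2\eps w(J)$ edges join vertices whose weights are positive and within a factor $1/\delta$ of each other. Put $C=\delta^{-1/\eps}$. Cut the real line into intervals of length $\log C$ with a uniformly random offset, and group the vertices of positive weight by the interval containing $\log w(v)$. Each of these edges is cut with probability at most $\eps$. Since $(1-\eps)(\gamma-2\eps)\ge\gamma':=\frac12+2\eps$, some group induces a graph $J_0$ with $e(J_0)>\gamma'w(J_0)$. Its weights lie in $[m,Cm]$ for some $m\ge\eps D$, and it has more than $m$ vertices.

\emph{Step 3: connectivity.} We use an additive term to force connectivity, as in~\cite{Th01}. Let $J$ now be a minor of $J_0$ that is minor-minimal subject to
\[
|V(J)|\ge m/4\qquad\text{and}\qquad e(J)>\gamma'w(J)-\eps m^2 .
\]
These conditions give $e(J)>m|V(J)|/4$, so $|V(J)|>m/2$. By minimality $e(J)\le w(J)$, all degrees exceed $m/2$, and every edge lies in more than $m/2-1$ triangles. Suppose that $J$ is the union of two proper induced subgraphs meeting in a set $X$. Both have more than $m/2$ vertices, so $e(J)\le\gamma'(w(J)+w(X))-2\eps m^2$. Thus $w(X)>\eps m^2$, and $J$ is $(\eps m/C)$-connected.

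If $|V(J)|\le4Cm$, then~\eqref{eq:dense} gives $e(J)\le|V(J)|^2/2\le w(J)/2$. But $w(J)\ge m^2/2$, so $e(J)>(\gamma'-2\eps)w(J)=w(J)/2$. Therefore $|V(J)|>4Cm$.

\emph{Step 4: linking dense parts.} More than $2Cm$ vertices have degree at most $4Cm$. Take the union of their closed neighborhoods, one at a time, until it has at least $2Cm$ vertices. We obtain a set $Z$ with $2Cm\le|Z|\le7Cm$ and $\delta(J[Z])\ge m/2$. By Lemma~\ref{lem:partition}, $Z$ splits into $c_2m$-connected parts $Z_1,\dots,Z_p$, where $1/c_2$ and $p$ are bounded in terms of $\eps$.

Let $q=\lfloor c_3m\rfloor$, where $c_3>0$ is sufficiently small in terms of $\eps$. By Menger's theorem there are $(p-1)q$ disjoint paths starting in $Z_1$, of which $q$ end in each of $Z_2,\dots,Z_p$. For $i=1,\dots,p$ in turn, replace the segment of each path between its first and last vertices in $Z_i$ by a path inside $Z_i$ of length at most $42C/c_2$. Lemma~\ref{lem:short} allows us to keep the paths disjoint, and later replacements add no vertex of $Z_i$. In the end the paths contain fewer than $c_2m/2$ vertices of each $Z_i$.

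Contract each path to an edge between its ends, and delete all other vertices outside $Z$. Each $Z_i$ keeps more than half of its vertices and remains $q$-connected, and for $i\ge2$ it is joined to $Z_1$ by a matching of size $q$. This minor is $q$-connected, and its order lies in $(Cm,7Cm]$. All its weights are at most $Cm$, contrary to~\eqref{eq:dense}.
\end{proof}

In the applications $A$ is not known to be a clique. Large degrees are enough.

\begin{prop}\label{prop:edges}
Let $G$ have $n$ vertices, where $t\to\infty$ and $n/(t\Lambda)\to\infty$. Let $A$ be a set of at most $a$ vertices of degree at least $2n/3$, and put $f(v)=a-\deg_A(v)$ and $F=f(V(G)\setminus A)$.
\begin{itemize}
\item[(i)] All disjoint $X,S\subseteq V(G)\setminus A$ satisfy
\[
e(X,S)\le(1+o(1))f(S)+O(t\Lambda)|X|,\qquad e(X,S)\le O(\Lambda^{3/4})\bigl(f(S)+t|X|\bigr).
\]
\item[(ii)] Fix $0<\delta\le2/3$. If $U$ is a set of at most $t$ vertices outside $A$, each of degree at least $\delta n$, and $S$ is disjoint from $A\cup U$, then
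\[
e(S)\le\frac D2\sum_{v\in S}\bigl(f(v)-\deg_U(v)\bigr)_++o(DF).
\]
\end{itemize}
\end{prop}

\begin{proof}
For (i) put $U=\emptyset$, $A'=A$ and $\delta=2/3$. For (ii) let $A'$ consist of the vertices of $A$ with at most $\delta n/2$ non-neighbors outside $A$. In both cases every $h\in A'$ has at least $\delta n/3$ common neighbors outside $A\cup U$ with every other $z\in A\cup U$.

Let $R\to\infty$ slowly. Let each vertex outside $A\cup U$ choose, uniformly at random, one of $R$ classes $Z_1,\dots,Z_R$ and, if $A'\ne\emptyset$, a vertex of $A'$. Except with probability $O(Rt^2)e^{-\delta n/(3Rt)}=o(1)$, for all $i,h,z$ some common neighbor of $h$ and $z$ chooses $Z_i$ and $h$. Fix such a choice. Then for each $i$ the graph $G_i$, obtained from $G-Z_i$ by joining every vertex of $A'$ to the rest of $A\cup U$, is a minor of $G$. Each edge of $G$ lies in at least $R-2$ of the graphs $G_i$. So a bound on a number of edges that holds in every $G_i$ holds in $G$ up to the factor $R/(R-2)$.

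For (i), apply Lemma~\ref{lem:bip} in $G_i$ with $\gamma=1$ and with $\gamma=\Lambda^{3/4}$. For (ii), apply Theorem~\ref{thm:exchange} to the subgraph of $G_i$ induced by $A\cup U\cup(S\setminus Z_i)$, with $A'$ and $(A\cup U)\setminus A'$ in place of $A$ and $U$. Since $|A\setminus A'|\le2F/(\delta n)$,
\[
\phi(S\setminus Z_i)\le\sum_{v\in S}\bigl(f(v)-\deg_U(v)\bigr)_++\eps(1+2/\delta)F .
\]
The sum is at most $F$ and $\eps$ is arbitrary, so (ii) follows.
\end{proof}

\section{Stability}\label{sec:stab}

In this section $G$ runs through a sequence of graphs, with vertex set $V$ and order $n$, and the integer $a\ge k-1$ either is constant or tends to infinity. Put
\[
u=\Bigl(\frac{(k-1)n}{a}\Bigr)^{1/k},\qquad\lambda=\rho_k(G),\qquad\lambda_0=\binom a{k-1}u^{k-1}\asymp(au)^{k-1}.
\]
We assume that $u\to\infty$, that $\lambda\ge\rho_k(B_{n,a})$, and that there are integers $d\le au^{1/2+o(1)}$ and $\Theta\le au^{1+o(1)}$ with the following properties.
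\begin{itemize}
\item[(H1)] $G$ is $d$-degenerate, and $e(X,S)\le a|S|+\Theta|X|$ for all disjoint $X,S\subseteq V$.
\item[(H2)] If $A$ is a set of at most $a$ vertices of degree at least $2n/3$ and $f(v)=a-\deg_A(v)$, then all disjoint $X,S\subseteq V\setminus A$ satisfy
\[
e(X,S)\le(1+o(1))f(S)+\Theta|X|,\qquad e(X,S)\le u^{4/5}\bigl(f(S)+a|X|\bigr).
\]
\end{itemize}
Let $x$ be a Perron vector with $\sum_vx_v^k=kn$, so that $P_G(x)=\lambda n$. Write $\sigma_i(X)$ for the $i$th elementary symmetric polynomial in the coordinates on $X$. Fix an ordering of $V$ in which the set $N^+(v)$ of later neighbors of each vertex has size at most $d$. As in~\cite{LO}, cliques are counted at their earliest vertices.

\begin{lem}\label{lem:stab}
Assuming only {\rm(H1)}, we have $\lambda=(1+o(1))\lambda_0$. There is a set $A_0$ with $(1-o(1))a\le|A_0|\le a$ such that $x_h=(1+o(1))u$ and $\deg(h)=(1-o(1))n$ uniformly for $h\in A_0$, and $\sum_{v\notin A_0}|x_v-1|^k=o(n)$. Moreover, uniformly for $w\in V$,
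\begin{equation}\label{eq:degree}
(x_w/u)^{k-1}\le\deg(w)/n+o(1).
\end{equation}
\end{lem}

\begin{proof}
The vector on $B_{n,a}$ equal to $u$ on the clique and to $1$ elsewhere gives $\lambda\ge(1-a/n)\lambda_0$.

Put $K=u^{1/2-1/(4k)}$ and $L=\{v:x_v>K\}$. Then $dK=o(au)$ and $|L|=O(au^{k/2+1/4})=o(n)$. By (H1) and Hall's theorem, each edge between $L$ and $V\setminus L$ can be assigned to one of its ends so that a vertex of $L$ receives at most $\Theta$ edges and any other vertex at most $a$. For $v\notin L$ let $R_v\subseteq L$ consist of the other ends of the edges assigned to $v$, and for $v\in L$ let $R_v=\emptyset$. Put $E_v=(N^+(v)\cap L)\setminus R_v$. A vertex lies in at most $\Theta+|L|$ of the sets $E_v$, and $d^{k-1}(\Theta+|L|)\le(au)^ku^{-1/4+o(1)}$. By H\"older's inequality, uniformly for $X\subseteq V$,
\begin{equation}\label{eq:tail}
\sum_{v\in V}\Bigl(\frac{x(E_v\cap X)}{au}\Bigr)^k\le o(1)\sum_{w\in X}x_w^k .
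\end{equation}

Put $r_v=x(R_v)/(au)$, and define $r$ so that $L$ has mass $(k-1)nr^k=au^kr^k$. Then $r_v\le r=O(1)$. The numbers $\gamma_v=x(N^+(v)\setminus R_v)/(au)$ satisfy $\sum_v\gamma_v^k=o(n)$, by~\eqref{eq:tail} and $dK=o(au)$. For $1\le i\le k-1$, Maclaurin's inequality gives
\[
\sigma_i(N^+(v))\le\binom aiu^i\bigl(r_v^i+O(\gamma_v+\gamma_v^i)\bigr),
\]
and H\"older's inequality gives $\sum_vx_v\gamma_v^i=o(n)$. Hence, for $Y\subseteq V$ and $0\le i\le k-1$, the $(i+1)$-cliques of $G[Y]$ have total weight at most
\begin{equation}\label{eq:cliques}
\binom aiu^i\Bigl(\sum_{v\in Y}x_vr_v^i+o(n)\Bigr).
\end{equation}

For $y,z\ge0$ we have
\begin{equation}\label{eq:amgm}
y^k-kyz^{k-1}+(k-1)z^k=(y-z)^2\sum_{i=0}^{k-2}(i+1)y^{k-2-i}z^i\ge|y-z|^k .
\end{equation}
Taking $Y=V$ and $i=k-1$ in~\eqref{eq:cliques}, we obtain
\[
kn\frac{\lambda}{\lambda_0}-o(n)\le k\sum_{v\notin L}x_vr_v^{k-1}\le k\sum_{v\notin L}x_vr^{k-1}\le kn-\sum_{v\notin L}|x_v-r|^k .
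\]
Thus $\lambda=(1+o(1))\lambda_0$ and $\sum_{v\notin L}|x_v-r|^k=o(n)$. The total mass is then $knr^k+o(n)$, so $r\to1$. The middle inequality is tight up to $o(n)$, so $r_v=1-o(1)$ for all but $o(n)$ vertices $v$. Call these vertices typical.

For a typical $v$, let $z_1,\dots,z_a$ be the numbers $x_w/u$ with $w\in R_v$, padded with zeros. By~\eqref{eq:amgm},
\[
\sum_{i=1}^a|z_i-1|^k+\sum_{w\in L\setminus R_v}(x_w/u)^k\le a(r^k-kr_v+k-1)=o(a).
\]
One typical vertex therefore yields a set $A_1\subseteq L$ of at most $a$ and at least $(1-o(1))a$ vertices with coordinates $(1+o(1))u$. The same inequality shows that $|A_1\setminus R_v|=o(a)$ for every typical $v$. Deleting $o(a)$ vertices from $A_1$ leaves a set $A_0$ in which all degrees are $(1-o(1))n$. The mass of $L\setminus A_0$ is $o(n)$, so $A_0$ has the stated properties.

If $a$ is constant, then $n=O(u^k)$, so $x_w=o(u)$ outside $A_0$ and~\eqref{eq:degree} holds. If $a\to\infty$, the eigenequation and~\eqref{eq:cliques}, with $Y=N(w)$, give $\lambda x_w^{k-1}\le\binom a{k-2}u^{k-2}(\deg(w)+o(n))$. Since $\lambda u^{k-1}=(1+o(1))\binom a{k-2}u^{k-2}n$, this is~\eqref{eq:degree}.
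\end{proof}

\subsection*{Comparison with a join}

Put $\theta=(3/4)^{1/(k-1)}$. Since $\kappa^{k-1}\le1/2$, we have $\kappa<\theta<1$. Let $A\supseteq A_0$ be a maximal set of at most $a$ vertices with coordinates at least $\theta u$, and call its elements \emph{hubs}. By~\eqref{eq:degree}, (H2) applies to $A$. Put
\[
b=a-|A|,\qquad f(v)=a-\deg_A(v),\qquad g(v)=f(v)-b,\qquad F=f(V\setminus A).
\]
Then $b=o(a)$ and $b(n-a)\le F=o(an)$. Let $\eta=\theta$ if $b>0$ and $\eta=1$ if $b=0$. All coordinates outside $A$ are at most $(\eta+o(1))u$.

Fix a small $\eps>0$. In the rest of this section, the constants in $O(\cdot)$ depend only on $k$, while the terms $o(\cdot)$ may depend on $\eps$. Put
\begin{gather*}
W=\{v\notin A:x_v>1+\eps\},\qquad U=\{v\in W:x_v>\eps u\},\qquad S=V\setminus(A\cup W),\\
S_1=\{v\in S:f(v)\le\eps a\},\qquad S_2=S\setminus S_1,
\end{gather*}
and let $\mu$ be the mass of $W$. Then $|W|\le\mu=o(n)$, $|U|\le\mu/(\eps u)^k=o(a)$ and $|S_2|\le F/(\eps a)=o(n)$. Finally put
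\[
\omega=\frac{(k-1)\lambda}{a}=\frac{\lambda u^k}{n}=(1+o(1))\binom{a-1}{k-2}u^{k-1},\qquad\chi=\frac a{a-k+2}\le k-1 .
\]
If $a$ is constant then $b=0$ and $U=\emptyset$; otherwise $\chi\to1$. Since $x(N^+(v)\cap S)=o(au)$,
\begin{equation}\label{eq:sigma}
\sigma_{k-1}(A)=(1+o(1))\lambda,\qquad\sigma_{k-2}\bigl(A\cup(N^+(v)\cap S)\bigr)\le(\chi+o(1))\frac\omega u .
\end{equation}
Our aim is to show that $F=0$, so every error below must be small compared with $F$.

\begin{lem}\label{lem:mass}
We have $a\mu=O(F)$ and $\lambda\mu\le\omega\bigl(\eta\,e(U,S_1)+O(\eps)F\bigr)$.
\end{lem}

\begin{proof}
For $X\subseteq W$ put $\Sigma(X)=\sum_{w\in X}x_w\deg_S(w)$. We first bound the total weight $\Xi$ of the $k$-cliques with at least two vertices in $W$. Put $\alpha_v=x(N^+(v)\cap W)/(au)$. Counting each clique at its earliest vertex outside $A$ gives
\[
\Xi\le O(\lambda)\Bigl(\sum_{v\in W}\sum_{i=1}^{k-1}x_v\alpha_v^i+\sum_{v\in S}\sum_{i=2}^{k-1}\alpha_v^i\Bigr).
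\]
We have $x(R_v\cap W)\le a^{1-1/k}\mu^{1/k}=o(au)$, so $\alpha_v\le x(E_v\cap W)/(au)+o(1)$ uniformly. By~\eqref{eq:tail}, if $\zeta\to0$ slowly enough then $\sum_{v:\,\alpha_v>\zeta}(\alpha_v/\zeta)^k=o(\mu)$. In particular $\sum_{v\in W}\alpha_v^k=o(\mu)$. As $x_v\le x_v^{k-i}$ on $W$, H\"older's inequality makes the first double sum $o(\mu)$. In the second, $\alpha_v^i\le\zeta\alpha_v$ when $\alpha_v\le\zeta$, and $\alpha_v^i\le(\alpha_v/\zeta)^k$ otherwise. Also $\sum_{v\in S}\alpha_v\le\Sigma(W)/(au)$. Hence $\Xi=o(\lambda\mu+\omega\Sigma(W)/u)$.

Sum the eigenequations over $X\subseteq W$, and use~\eqref{eq:sigma} for the cliques with exactly one vertex in $W$. This gives
\begin{equation}\label{eq:eigen}
\lambda\sum_{w\in X}(x_w^k-x_w)\le(1+\eps)\chi\frac\omega u\Sigma(X)+o\Bigl(\lambda\mu+\frac\omega u\Sigma(W)\Bigr).
\end{equation}

Split $W\setminus U$ into $W_1=\{w\in W:x_w\le u^{1/10}\}$ and the rest $W_2$. The second inequality of (H2) gives
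\[
\Sigma(W_1)\le u^{9/10}(F+a\mu).
\]
The first, applied to the vertices of $W_2$ with $\deg_S(w)>\Theta$, gives
\[
\Sigma(W_2)\le\eps u\sum_{w\in W_2}(\deg_S(w)-\Theta)_++\Theta u^{-1/10}\mu\le2\eps uF+o(ua\mu).
\]
Both $|U||S_2|$ and $\Theta|U|$ are $o(a\mu)$, so
\[
\Sigma(U)\le(\eta+o(1))u\,e(U,S_1)+o(ua\mu),\qquad e(U,S_1)\le(1+o(1))F+o(a\mu).
\]
Since $\omega a=(k-1)\lambda$, the error term in~\eqref{eq:eigen} is $o(\lambda\mu+\omega F)$. On $W_1$ we have $x_w^k-x_w\ge\eps x_w^k/2$, so~\eqref{eq:eigen} shows that $W_1$ has mass $o(\mu+\omega F/\lambda)$. On $W_2\cup U$ we have $x_w^k-x_w=(1-o(1))x_w^k$. Applying~\eqref{eq:eigen} to this set, and recalling that $U=\emptyset$ or $\chi\to1$, proves both assertions.
\end{proof}

For $T\subseteq\{v\in S_1:f(v)=0\}$ put $G_T=K_a\vee\bigl(G[T]\cup\overline{K_{n-a-|T|}}\bigr)$. Also put
\[
\Delta=\sum_{v\in S_1}\bigl(f(v)-\deg_U(v)\bigr)_+,\qquad\text{so that }0\le\Delta\le F .
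\]

\begin{prop}\label{prop:compare}
There is $c=c(k)>0$ such that, if $\rho_k(G_T)\le\lambda$, then
\[
(1+O(\eps))\,\chi\,\frac{e(S_1)-e(T)}{u}\ \ge\ \kappa\Delta+c(F-\Delta)-O(\eps)F .
\]
\end{prop}

\begin{proof}
We turn $G$ into $G_T$ in four steps, changing the vector as we go. The value of $\Phi$ is zero at the start and at most zero at the end.

\emph{Step 1.} Set the coordinates on $W$ to zero, and delete the edges of $G-A$ that meet $W$. By Lemmas~\ref{lem:zero} and~\ref{lem:mass}, the loss is at most $\omega(\kappa\eta\,e(U,S_1)+O(\eps)F)$.

\emph{Step 2.} Delete the edges of $G[S]$ that are not in $G[T]$. At most $d|S_2|+u^{4/5}(F+a|S_2|)=o(uF)$ of them meet $S_2$. A destroyed clique contains a deleted edge at its earliest vertex in $S$. By~\eqref{eq:sigma}, the loss is at most
\[
(1+O(\eps))\chi\frac\omega u\bigl(e(S_1)-e(T)\bigr)+o(\omega F).
\]

\emph{Step 3.} Make $A$ a clique, which does not lower $\Phi$. Put $q=\sigma_{k-1}(A)$, $q_v=\sigma_{k-1}(A\cap N(v))$ and
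\[
\psi(z)=\max_{y\ge0}\Bigl(zy-\frac\lambda ky^k\Bigr)=\kappa z(z/\lambda)^{1/(k-1)} .
\]
A vertex $v\notin A\cup T$ now contributes at most $\psi(q_v)$ to $\Phi$. Join it to all of $A$ and give it the coordinate $(q/\lambda)^{1/(k-1)}=1+o(1)$, so that it contributes $\psi(q)$. The gain is at least
\[
\frac{\psi(q)}q(q-q_v)\ge(\kappa-o(1))\frac{g(v)}{k-1}\binom{|A|-1}{k-2}(\theta u)^{k-1}\ge c_1\omega g(v),
\]
where $c_1=c_1(k)>0$. A vertex $v\in S_1$ has at least $(1-2\eps)a$ neighbors in $A_0$, so $q_v\ge(1-O(\eps))\lambda$ and
\[
q-q_v\ge g(v)\,\theta u\,\sigma_{k-2}(A\cap N(v))\ge(\theta-O(\eps))\omega g(v).
\]
By convexity its gain is at least $\psi'(q_v)(q-q_v)\ge(\theta-O(\eps))\omega g(v)$.

\emph{Step 4.} If $b>0$, then $T=\emptyset$ and $a\to\infty$. Make $b$ vertices outside $A$ dominating, with coordinate $u$. Each of them gains at least
\[
(1-o(1))\,nu\,\sigma_{k-2}(A)-\frac{\lambda u^k}k-\psi(q)=(\kappa-o(1))\omega n .
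\]

We have reached $G_T$. Since $f(S_1)\le g(S_1)+bn$, the gains in Steps 3 and 4 add up to at least $\omega(\kappa f(S_1)+c_2g(V\setminus A)-O(\eps)F)$, where $c_2=\min\{c_1,\theta-\kappa\}$. So the left side of the proposition is at least
\begin{equation}\label{eq:net}
\kappa\bigl(f(S_1)-e(U,S_1)\bigr)+\kappa(1-\eta)e(U,S_1)+c_2g(V\setminus A)-O(\eps)F .
\end{equation}
Apply (H2) to $U$ and $\{v\in S_1:\deg_U(v)>f(v)\}$. As $\Theta|U|=o(a\mu)=o(F)$, we get
\[
\Delta-o(F)\le f(S_1)-e(U,S_1)\le\Delta .
\]
If $b=0$, then $g(V\setminus A)=F$. If $b>0$, then $\eta=\theta<1$ and
\[
F=f(S_1)+g(S_2\cup W)+b|S_2\cup W|\le\Delta+e(U,S_1)+g(V\setminus A)+o(F).
\]
In both cases the two middle terms of~\eqref{eq:net} add up to at least $c(F-\Delta)-o(F)$, with $c=\min\{c_2,\kappa(1-\theta)\}$.
\end{proof}

\section{Complete minors}\label{sec:Kt}

Let $a=t-2$, and keep the notation $\Lambda$, $D$ and $u$. Note that $N_{k,t}=\frac t{k-1}\bigl(\frac D{2\kappa}\bigr)^k$. We begin with the construction, which also shows that the constant $\frac12$ in Theorem~\ref{thm:exchange} is best possible. The count of models follows the method of Bollob\'as, Catlin and Erd\H os~\cite{BCE}.

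\begin{lem}\label{lem:cons}
Fix $\delta>0$, and put $\nu=\lfloor t/4\rfloor$ and $m=\lceil(1+2\delta)\nu/D\rceil$. For large $t$ there is a $K_t$-minor-free graph whose vertex set is the disjoint union of cliques $A$ and $Q$, with $|A|=t-m$ and $|Q|=\nu$, in which every vertex of $Q$ has at most $2t/\Lambda=o(m)$ non-neighbors in $A$.
\end{lem}

\begin{proof}
Omit each edge between $A$ and $Q$ independently with probability $1/\Lambda$. By Chernoff's inequality, the degree condition holds with probability $1-o(1)$.

Fix $t$ disjoint nonempty subsets of $A\cup Q$; there are at most $(t+1)^{2t}$ choices. At least $m$ of the sets lie in $Q$, so at least $\delta\nu/D$ of them lie in $Q$ and have at most $D/(1+\delta)$ vertices. Since $|A\cup Q|\le5t/4$, at least $3t/4$ of the sets are singletons, and at least $t/2$ are singletons in $A$. A set of the first kind and a singleton in $A$ are nonadjacent with probability at least $\Lambda^{-D/(1+\delta)}=t^{-1/(1+\delta)}$, independently for different pairs. So the sets form a $K_t$-model with probability at most $\exp(-t^{2-1/(1+\delta)-o(1)})$. A union bound finishes the proof.
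\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kt}(b)]
Let $\lambda=\rho_k(B_{n,a})$, and scale the Perron vector of $B_{n,a}$ to be $1$ on the independent set and $z$ on the clique. The eigenequations give
\[
\lambda=\binom a{k-1}z^{k-1},\qquad z^k=\frac{a-k+1}az+\frac{(k-1)(n-a)}a .
\]
Thus $z\ge1$ and $z^k=u^k+O(z)$. With $\omega=\binom a{k-2}z^{k-1}$ we also have $\lambda z^k\le\omega(n+tz)$.

Choose $\delta>0$ with $(1+2\delta)(1-\eps_0)^{1/k}<1$, and take the graph of Lemma~\ref{lem:cons}. In $B_{n,a}$, isolate $m-2$ vertices of the clique and give them coordinate zero. Identify the rest of the clique with $A$. Divide the independent set into copies of $Q$ and one partial copy, and attach each of them to $A$ as in the lemma. The resulting graph $G$ has no $K_t$ minor, because this property is preserved by gluing graphs along a clique.

By Lemma~\ref{lem:zero}, isolating the vertices lowers $\Phi$ by at most $\kappa m\omega(n+tz)$. Deleting the $o(mn)$ missing edges at $A$ lowers it by $o(mn\omega)$. At least $(n-5t/4)(\nu-1)/2$ edges are added inside the copies of $Q$, and each forms $(1-o(1))\binom a{k-2}$ cliques of weight $z^{k-2}$ with vertices of $A$. Hence the new vector $y$ satisfies
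\[
\frac{\Phi_G(y)}\omega\ge(1-o(1))\frac{\nu(n-5t/4)}{2z}-(\kappa+o(1))\frac{(1+2\delta)\nu}D(n+tz).
\]
If $z\le\sqrt D$, this is positive because $n\ge2t$ and $tz=O(n)$. If $z>\sqrt D$, then $tz=o(n)$ and
\[
z=(1+o(1))u\le(1+o(1))(1-\eps_0)^{1/k}\frac D{2\kappa},
\]
so it is positive by the choice of $\delta$. Therefore $\rho_k(G)>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kt}(a)]
Suppose that there is a sequence of extremal graphs $G\not\cong B_{n,a}$ with $t\to\infty$ and $n\ge(1+\eps_0)N_{k,t}$. Then
\[
\frac D{2u}\le\kappa':=\kappa(1+\eps_0)^{-1/k}<\kappa .
\]
In particular $u\to\infty$, $\Lambda\le u^{1+o(1)}$ and $n/(t\Lambda)\to\infty$. So (H1) follows from Lemmas~\ref{lem:KT} and~\ref{lem:bip}, the latter with $A=\emptyset$ and $\gamma=1$, and (H2) follows from Proposition~\ref{prop:edges}(i).

Use the notation of Section~\ref{sec:stab}. We have $|U|=o(t)$, and by~\eqref{eq:degree} the vertices of $U$ have degree at least $\eps^{k-1}n/2$. Proposition~\ref{prop:edges}(ii) gives $e(S_1)/u\le\kappa'\Delta+o(F)$. Proposition~\ref{prop:compare}, with $T=\emptyset$ and $G_T=B_{n,a}$, now yields
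\[
(\kappa-\kappa')\Delta+c(F-\Delta)\le O(\eps)F .
\]
If $\eps$ is small in terms of $k$ and $\eps_0$, this forces $F=0$. Thus $|A|=a$, and every other vertex is adjacent to all of $A$. Proposition~\ref{prop:edges}(ii), with $U=\emptyset$, shows that $V\setminus A$ is independent. So $G$ is a proper spanning subgraph of $B_{n,a}$. Every edge of $B_{n,a}$ lies in a $k$-clique and $\CC_k(B_{n,a})$ is connected, so $\rho_k(G)<\rho_k(B_{n,a})$, a contradiction. Lemma~\ref{lem:reduce} gives the statement for hypergraphs.
\end{proof}

\section{Arbitrary minors}\label{sec:general}

We need a substitute for Lemma~\ref{lem:bip}. Thomason~\cite{Th07} proved a bound of the following kind for $K_{s,t}$ minors, with a constant that grows like $4^ss!$. We need a single exponential in order to match Theorem~\ref{thm:Kst}(b).

\begin{lem}\label{lem:exp}
There is an absolute constant $C_1$ such that the following holds for $s\ge2$. If $G$ has no $K_s\vee\overline{K_m}$ minor and $X\subseteq V(G)$, then at most $C_1^sm|X|$ vertices outside $X$ have $s$ or more neighbors in $X$.
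\end{lem}

\begin{proof}
Let $C_0$ be a large constant, let $C_1$ be an integer that is large in terms of $C_0$, and put $\Theta=C_1^sm$. Take a counterexample with as few vertices as possible. We may assume that it is bipartite with parts $X$ and $S$, that all vertices of $S$ have degree $s$, and that $|S|=\Theta|X|+1$.

Every vertex of $X$ has degree greater than $\Theta$, or we could delete it with its neighbors. Two vertices of $X$ with a common neighbor have more than $\Theta$ of them, or we could merge the two through one common neighbor and delete the others. Some $x_0\in X$ has degree at most $s(\Theta+1)$. The set $X_0$ of vertices that share a neighbor with $x_0$, including $x_0$, therefore has size at most $1+s(s-1)\le s^2$.

Let $J$ be the graph on $X_0$ in which two vertices are adjacent if they have a common neighbor. We can create $J$ by contracting a different common neighbor for each of its edges. At least $\Theta/2$ neighbors of $x_0$ remain, and their neighborhoods form a multiset $\mathcal F$ of $s$-cliques of $J$. It suffices to find a $K_s$-model in $J$ and $m$ members of $\mathcal F$ that meet all its branch sets.

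For disjoint $Y,Z\subseteq X_0$, let $\pi(Y,Z)$ count the members $Q\in\mathcal F$ with $Y\subseteq Q\subseteq Y\cup Z$. Put $\beta=s/\log s>1$, choose $Y$ and $Z$ to maximize $\pi(Y,Z)(|Z|+1)^{-\beta}$, and put $\pi=\pi(Y,Z)$. Comparison with $(\emptyset,X_0)$ gives $\pi\ge e^{-3s}\Theta/2$. If $|Z|\le C_0s$, then some clique occurs at least $2^{-C_0s}\pi\ge m$ times, and we are done. So assume $|Z|>C_0s$, which implies $s>C_0$.

Let $z\in Z$. Comparison with $(Y,Z\setminus\{z\})$ shows that $z$ lies in at least $\pi/(|Z|+1)$ of the counted cliques. In particular $z$ is adjacent to all of $Y$. Comparison with $(Y\cup\{z\},N_J(z)\cap Z)$ then gives
\[
\deg_Z(z)+1\ge(|Z|+1)^{1-1/\beta}\ge(|Z|+1)\Bigl(1-\frac{3\log^2s}s\Bigr).
\]
So $z$ is adjacent to all but at most $|Z|/(2\sqrt s)$ vertices of $Z$.

We now choose greedily $2s$ disjoint $5$-cliques in $Z$, each containing a neighbor of every vertex of $Z$. At each step at least $|Z|/2$ unused vertices extend the current clique. By averaging, one of them divides the number of vertices with no neighbor in that clique by at least $\sqrt s$. Since $|Z|\le s^2$, five steps suffice.

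Put $r=s-|Y|$. Each counted clique avoids at least $r$ of the $5$-cliques, so at least $4^{-s}\pi$ of them avoid the same $r$. Add every other vertex of $Z$ to one of these $r$ cliques, uniformly and independently. With the singletons of $Y$ this gives a $K_s$-model. Each of the $4^{-s}\pi$ cliques meets all its branch sets with probability $r!/r^r\ge e^{-s}$, and $(4e)^{-s}\pi\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $a=s-1$. If the theorem fails, there is a sequence of counterexamples $G$ with $\log n/(s+\log m)\to\infty$, in which $a$ is constant or tends to infinity. Then $u\to\infty$ and $2^sm=u^{o(1)}$. The vertex cover number does not increase under taking minors, so $B_{n,a}$ has no minor in $\MM$ and $\lambda\ge\rho_k(B_{n,a})$.

Some member of $\MM$ is a subgraph of both $K_m$ and $K_s\vee\overline{K_m}$. Hence $G$ is $d$-degenerate with $d=u^{o(1)}$, and Lemma~\ref{lem:exp} gives
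\[
e(X,S)\le a|S|+d(C_1^sm+1)|X|
\]
for all disjoint $X$ and $S$. For $|A|\le a$ and $X\ne\emptyset$, applying this to $A\cup X$ gives $e(X,S)\le f(S)+sd(C_1^sm+1)|X|$. So (H1) and (H2) hold with $\Theta=u^{o(1)}$.

Use the notation of Section~\ref{sec:stab}. Let $T_0=\{v\in S_1:f(v)=0\}$. Obtain $T$ from $T_0$ by removing $2m$ vertices, or all of them if there are fewer. We claim that $G_T$ has no minor in $\MM$. This is clear if $T=\emptyset$. Otherwise $|A|=a$, and contracting $a$ of the removed vertices into distinct hubs shows that $K_a\vee(G[T]\cup\overline{K_m})$ is a minor of $G$. In a model in $G_T$, a vertex outside $A\cup T$ can be dropped from any branch set that is not a singleton, because that set contains a hub. So a minimal model of a member of $\MM$ uses at most $m$ such vertices, and the claim follows.

No vertex outside $A$ has $2m$ neighbors in $T$, since $K_{s,2m}$ has a $K_s\vee\overline{K_m}$ minor. As $|S_1\setminus T|\le F+2m$,
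\[
e(S_1)-e(T)\le(d+2m)(F+2m)\le u^{o(1)}(F+1).
\]
For small $\eps$, Proposition~\ref{prop:compare} gives $F\le u^{-1+o(1)}(F+1)$, so $F=0$. By Lemma~\ref{lem:mass}, $W=\emptyset$ and $T_0=V\setminus A$.

It remains to show that $A$ is a clique. Replace $G$ by $G_T$, keeping the vector $x$. This deletes $u^{o(1)}$ edges outside $A$, and by~\eqref{eq:sigma} the destroyed cliques have weight at most $u^{k-2+o(1)}$. If two hubs were nonadjacent in $G$, a new clique of weight at least $(\theta u)^{k-1}/2$ would appear. For $k=2$ it consists of these two hubs. For $k\ge3$ it consists of them, $k-3$ other hubs, and a vertex outside $A$ with coordinate at least $1/2$. This contradicts extremality. So $G=K_{s-1}\vee(G-A)$, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Complete bipartite minors}\label{sec:Kst}

Let $k\le s\le t$ and $a=s-1$, and let $u$ and $\lambda_0$ be as in Section~\ref{sec:stab}. Call $H$ \emph{admissible} if $K_a\vee H$ has no $K_{s,t}$ minor. An admissible graph has maximum degree at most $t-1$.

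\begin{proof}[Proof of Theorem~\ref{thm:Kst}(b)]
Let $s\to\infty$ with $t^{2k+1}\le n\le2^{s/40}$, so that $u\ge t^2$. If $H$ is admissible, then $K_a\vee H$ satisfies (H1) with $d=\Theta=a+t$. By Lemma~\ref{lem:stab}, $\rho_k(K_a\vee H)=(1+o(1))\lambda_0$.

Let $G$ consist of a clique $X$ of size $\lfloor5s/4\rfloor$ and an independent set of size $n-|X|$, each vertex of which is joined to an independent, uniformly random $\lceil6s/5\rceil$-subset of $X$. The vector equal to $((k-1)n/|X|)^{1/k}$ on $X$ and to $1$ elsewhere gives
\[
\rho_k(G)\ge(1-o(1))\Bigl(\frac65\Bigl(\frac45\Bigr)^{1/k}\Bigr)^{k-1}\lambda_0\ge(1.07-o(1))\lambda_0 .
\]

It remains to choose $G$ with no $K_{s,s}$ minor. Put $r=\lceil3s/4\rceil$. In a $K_{s,s}$-model, at least $r$ branch sets avoid $X$. They are pairwise nonadjacent singletons, so they lie on one side. All $s$ branch sets of the other side meet $X$, and at least $r$ of them meet it in exactly one vertex. Hence some $r$ vertices of $X$ have $r$ common neighbors outside $X$. This has probability at most
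\[
2^{5s/4}\bigl(n\cdot0.97^{\,r}\bigr)^r=o(1),
\]
because $0.97^{3/4}<2^{-1/40}$.
\end{proof}

Now let $k\ge3$ and $\tau=s-k+1$. As in~\cite{LO}, with $c_3(J)$ the number of triangles of $J$, put
\[
\Omega(J)=\sum_{v}\deg_J(v)^2+\frac{2(k-2)\tau}{\tau+1}\,c_3(J).
\]

\begin{lem}[Liu and O~\cite{LO}]\label{lem:lex}
Let $t\ge4$ and $n-a\ge t^5$. Among the admissible graphs $H$ of order $n-a$, the graph $H^*$ is the only one that maximizes $(e(H),\Omega(H))$ lexicographically.
\end{lem}

This is not displayed as a separate statement in~\cite{LO}, but it is what Lemmas~5.20--5.23 and the proof of Theorem~5.24 there establish. They exclude every admissible $H\not\cong H^*$ by replacing a union of its components with an admissible graph of the same order that has more edges, or as many edges and larger $\Omega$. The condition $n-a\ge t^5$ supplies the copies of $K_t$ used in those replacements.

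\begin{proof}[Proof of Theorem~\ref{thm:Kst}(a)]
The single case $k=s=t=3$ follows from~\cite[Theorem~1.3]{LO} by enlarging $C$, so let $t\ge4$. By Theorem~\ref{thm:general}, an extremal graph is $K_a\vee H$ with $H$ admissible. Let $\lambda=\rho_k(K_a\vee H)$, and define $\xi$ by $\lambda\xi^{k-1}=\binom a{k-1}$. Since $\lambda\ge\lambda_0/2$, we have $\xi\le2/u$. So we can make $t^{10}\xi$ as small as we wish by enlarging $C$.

We need a version of the expansion in~\cite[Lemma~5.18]{LO} that is uniform in $t$ and in the order of the graph. For a graph $J$ of maximum degree at most $t-1$, put
\[
\Psi(J)=\max_{z\ge0}\Bigl\{\sum_v\Bigl(z_v-\frac{z_v^k}k\Bigr)+\sum_{i=2}^k\beta_i\sum_{Q\in E(\CC_i(J))}\prod_{v\in Q}z_v\Bigr\},\qquad
\beta_i=\xi^{i-1}\binom a{k-i}\Big/\binom a{k-1}.
\]
The function $\Psi$ is additive over components. Over the vectors equal to $1$ on $K_a$ and to $\xi z$ on $J$, the maximum of $\Phi_{K_a\vee J}$ is $\binom a{k-1}\xi\Psi(J)$ plus a term that does not depend on $J$. The Perron vector of $K_a\vee H$ is positive and constant on $K_a$, so extremality gives $\Psi(H)\ge\Psi(H^*)$.

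We have $\beta_2=(k-1)\xi/\tau$, $\beta_3=(k-1)(k-2)\xi^2/(\tau(\tau+1))$ and $\beta_i=O(\xi^{i-1})$, with constants depending only on $k$. At a maximizer, the stationarity equations give $z_v\ge1$, and the equation at a largest coordinate gives $z_v=1+O(t\xi)$. Put $h=|V(J)|$ and write $z_v=1+y_v$. In this range the objective equals
\[
\kappa h+\beta_2e(J)+\beta_3c_3(J)+\sum_v\Bigl(\beta_2\deg_J(v)y_v-\frac{k-1}2y_v^2\Bigr)+O(ht^3\xi^3).
\]
The sum is largest at $y_v=\beta_2\deg_J(v)/(k-1)$, so
\begin{equation}\label{eq:Psi}
\Psi(J)=\kappa h+\frac{(k-1)\xi}\tau e(J)+\frac{(k-1)\xi^2}{2\tau^2}\Omega(J)+O(ht^3\xi^3).
\end{equation}

Suppose that $H\not\cong H^*$. Remove from $H$ and $H^*$ as many components $K_t$ as they have in common, leaving graphs $J$ and $J^*$ of the same order $h$. By Lemma~\ref{lem:lex}, $e(J^*)\ge e(J)$. Only $O(t^2)$ vertices of $J^*$ lie outside components $K_t$. Let $C'$ be a large constant.

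If $h\ge C't^4$, then $J$ has no component $K_t$, so each of its vertices lies in fewer than $\binom{t-1}2$ triangles. The coefficient of $c_3$ in $\Omega$ is at least $1$, so $\Omega(J^*)-\Omega(J)\ge h/3-O(t^4)\ge h/4$. By~\eqref{eq:Psi}, $\Psi(J^*)>\Psi(J)$.

Let $h<C't^4$. If $e(J^*)>e(J)$, then $\Psi(J^*)-\Psi(J)\ge\xi/t-O(t^6\xi^2)>0$. Otherwise Lemma~\ref{lem:lex} gives $\Omega(J^*)-\Omega(J)\ge1/(\tau+1)$, and $\Psi(J^*)-\Psi(J)\ge\xi^2/t^3-O(t^7\xi^3)>0$.

Each case contradicts $\Psi(H)\ge\Psi(H^*)$. So $H\cong H^*$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\section{Concluding remarks}

The two excluded minors behave differently because of the bipartite bounds in Lemmas~\ref{lem:bip} and~\ref{lem:exp}. After the hubs have been made into a clique, one vertex with too many neighbors among them completes a $K_t$ minor. A $K_{s,t}$ minor needs many vertices with nearly the same neighbors, and random neighborhoods avoid this until $n$ is exponential in $s$.

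Three questions are left open. We do not know the extremal graphs for $K_t$ below $N_{k,t}$; the graphs of Section~\ref{sec:Kt} are only shown to beat $B_{n,t-2}$. For $K_{s,s}$ we have not determined the base of the exponential. Finally, Theorems~\ref{thm:general} and~\ref{thm:Kst} assume $k\le s$. Liu and O also classified the extremal hypergraphs for $K_{s,t}$ when $k>s$, and we give no bound on $n$ in that range.

\end{document}
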